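# Optimal recursive identification from quantized observations at every noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Zhao gave one recursive algorithm that identifies a linear system from fixed-threshold quantized outputs, with or without noise. For Gaussian inputs and noise its error after $k$ samples is $O(k^{-1/2})$. Under the same assumptions we obtain $O(\sqrt{\sigma/k}+1/k)$, uniformly in the unknown noise level $\sigma\ge0$. The same estimator attains the Cramér–Rao bound when $\sigma>0$ and the optimal almost sure rate $\log\log k/k$ when $\sigma=0$. For a wide class of non-Gaussian inputs and noises in dimension $n$, a recursion costing $O(n)$ operations per sample has error $O(\sqrt{\sigma n/k}+n/k)$, with no logarithmic factor. We prove matching lower bounds.

## 1. The problem and previous results

We observe $\phi_k\in\mathbb R^n$ and $s_k$, where
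$$y_k=\phi_k^\top\theta+\sigma\xi_k,\qquad s_k=\sum_{i=1}^m\mathbf 1\{y_k>T_i\}.$$
The thresholds $T_1<\dots<T_m$ are fixed and known. The vectors $\psi_k=(\phi_k,\xi_k)$ are i.i.d., and $\xi_k$ is independent of $\phi_k$ and has a known law. The law of $\phi_k$ and the parameter $\zeta=(\theta,\sigma)$, with $\sigma\ge0$, are unknown. Thus $y=\langle\zeta,\psi\rangle$. We write $|\cdot|$ for the Euclidean norm and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Constants $c,C>0$ may change from line to line.

The **Gaussian model** is the setting of [1]. There $\phi\sim N(0,H)$ with $H\succ0$ unknown, $\xi\sim N(0,1)$, $\delta^2:=\theta^\top H\theta+\sigma^2>0$, and some threshold is nonzero.

**Recursive identification.** The main theorem of Liu, Wang and Zhao [1, Theorem 3.2] gives, in the Gaussian model,
$$\|\hat\theta_k-\theta\|_p=O(k^{-1/2}),\qquad |\hat\theta_k-\theta|=O\big(\sqrt{\log\log k/k}\big)\ \text{ a.s.}$$
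They ask how to choose their weights, how to obtain an asymptotic variance, and how to remove Gaussianity.

Their estimator is no faster without noise. It is a scalar multiple, with positive limiting factor, of the least-squares coefficient $\hat\gamma_k$ of $s$ on $\phi$, whose limit $\gamma$ is parallel to $\theta$. Take unit weights, $H=I$ and a unit vector $v\perp\theta$. Then $\sqrt k\,v^\top\hat\gamma_k\Rightarrow N(0,\mathbb E(s-\phi^\top\gamma)^2)$, and this variance is positive even if $\sigma=0$.

Recursive algorithms attaining the Cramér–Rao bound are known when the noise law is nondegenerate and completely known [2, 3], or when the quantizer can be designed [4].

**Batch estimation, with one threshold at zero.** For isotropic Gaussian inputs and Gaussian noise, Kuchelmeister and van de Geer [5] estimate the direction of $\theta$ with error
$$O\Big(\sqrt{\sigma(n\log k+t)/k}+(n\log k+t)/k\Big)$$
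with probability $1-O(e^{-t})$. Comparable results hold for logistic noise [6, 7].

Chardon, Lerasle and Mourtada [8] remove the logarithm for Gaussian inputs and logistic noise, provided $k\gtrsim(n+t)/\sigma$. For log-concave inputs their risk bound has an extra factor $\log^4(1/\sigma)$. Chen and Mazumdar [9] sharpen the estimation of the noise level itself, a question we do not pursue.

Without noise, the batch rate $n/k$ is classical [10, 11], and perceptron algorithms reach it up to logarithms [12].

## 2. Results

Our first theorem improves the main theorem of [1] under its own hypotheses.

**Theorem 1.** In the Gaussian model there is a recursive estimator $\tilde\theta_k$ with the following properties. It stores $O(n^2)$ numbers and uses no prior information on $\theta$, $\sigma$ or $H$.

1. For all $p,k\ge1$,
$$\|\tilde\theta_k-\theta\|_p\le C_p\big(\sqrt{\sigma/k}+1/k\big).$$
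The constant is uniform for $H\succ0$ and $\delta>0$ in compact sets, and for all $\sigma\in[0,\delta]$.
2. If $\sigma=0$, then $|\tilde\theta_k-\theta|=O(\log\log k/k)$ a.s.
3. If $\sigma>0$, let $\mathcal I$ be the Fisher information of $(\phi,s)$ for $\zeta$, and let $\Sigma$ be the $\theta$-block of $\mathcal I^{-1}$. Then $\sqrt k(\tilde\theta_k-\theta)\Rightarrow N(0,\Sigma)$, and
$$k\,\mathbb E(\tilde\theta_k-\theta)(\tilde\theta_k-\theta)^\top\to\Sigma,\qquad \limsup_k\frac{k|\tilde\theta_k-\theta|^2}{2\log\log k}=\lambda_{\max}(\Sigma)\ \text{ a.s.}$$

### The basic recursion

The core of the estimator does not need Gaussianity. Fix one threshold $T$ and put $b_k=\mathbf 1\{y_k>T\}$. Define a parameter set $\Omega$ as follows.

- If $T\ne0$, take $R\ge2|\zeta|$ and $\Omega=\{(\vartheta,\tau):\tau\ge0,\ |(\vartheta,\tau)|\le R\}$.
- If $T=0$, the bits $b_k$ do not determine the scale. Normalize $|\zeta|=R=1$ and let $\Omega$ be the unit hemisphere $\tau\ge0$.

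The map $\Pi$ replaces the last coordinate of a vector by its absolute value and then projects onto the ball of radius $R$. Let $F(u)=\mathbb P(\xi>-u)$. Starting from any $\hat\zeta_0\in\Omega$, define $\hat\zeta_k=(\hat\theta_k,\hat\sigma_k)$ by
$$u_k=\frac{\phi_k^\top\hat\theta_{k-1}-T}{\hat\sigma_{k-1}},\qquad q_k=\frac{(\phi_k,-u_k)}{1+|u_k|+|\phi_k|/\sqrt n},$$
$$\hat\zeta_k=\Pi\Big(\hat\zeta_{k-1}+\frac ak\big(b_k-F(u_k)\big)q_k\Big).\tag{1}$$
If $\hat\sigma_{k-1}=0$, set $u_k=+\infty$ when $\phi_k^\top\hat\theta_{k-1}>T$ and $u_k=-\infty$ otherwise. In that case $q_k=-\operatorname{sgn}(u_k)\mathbf e$, where $\mathbf e=(0,\dots,0,1)$.

Let $D(\zeta')$ be the event $\mathbf 1\{\langle\zeta',\psi\rangle>T\}\ne\mathbf 1\{y>T\}$. For some $K\ge1$, we consider the following conditions, for all unit vectors $v$, all $h>0$ and all $\zeta'\in\Omega$:

- **(A1)** $\mathbb E[1+\langle v,\psi\rangle^4;\ |y-T|\le h]\le Kh$.
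- **(A2)** $\mathbb P(D(\zeta'))\ge|\zeta'-\zeta|/K$.
- **(A3)** $\mathbb E[e^{|\langle v,\psi\rangle|/K};\ |y-T|\le h]\le Kh$.

Condition (A3) is optional. Put $B=1$ if it holds and $B=\sqrt n$ otherwise, and define
$$\rho_N(t)=\sqrt{\frac{\sigma(n+t)}N}+\frac{n+Bt}N .$$

**Theorem 2.** Assume (A1) and (A2). There is $a_0=a_0(K,R)$ such that for each $a\ge a_0$ there is $C=C(K,R,a)$ with the following property. For all $N=2^J$ and $t\ge1$,
$$\mathbb P\Big(\max_{N\le k\le2N}|\hat\zeta_k-\zeta|>C\rho_N(t)\Big)\le e^{-t}.$$
Consequently $\|\hat\zeta_k-\zeta\|_p\le C_p(\sqrt{\sigma n/k}+n/k)$, with $C_p$ depending only on $p,K,R,a$. Also, almost surely,
$$|\hat\zeta_k-\zeta|=O\big(\sqrt{\sigma\log\log k/k}+\log\log k/k\big).$$

**Proposition 3.** Let $\kappa\ge1$.

(a) Suppose $\psi$ is centred and log-concave, with covariance between $I/\kappa$ and $\kappa I$. If $T\ne0$, suppose also that $|T|$, $|\zeta|$, $\mathbb P(y>T)$ and $\mathbb P(y\le T)$ are at least $1/\kappa$. Then (A1)–(A3) hold with $K=K(\kappa,R)$, independently of $n$.

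(b) Suppose $|T|,|\zeta|\ge1/\kappa$ and $\psi$ has a density bounded by $\kappa(1+|x|)^{-n-5}$. Suppose this density is at least $1/\kappa$ on a ball of radius $1/\kappa$ centred on the hyperplane $\langle\zeta,x\rangle=T$. Then (A1) and (A2) hold with $K=K(\kappa,R,n)$.

With $T=0$, these results remove the logarithms from the direction bounds of [5–8]. They do so in one pass, for all isotropic log-concave inputs, and with no lower bound on $\sigma$. Proposition 10 below also gives Cramér–Rao efficiency outside the Gaussian model.

**Theorem 4 (optimality).** In the Gaussian model, let $H=I$ and $\sigma\in[0,1]$ be known. Let $\Theta\subset\mathbb R^n$ be a ball of radius $1/2$ centred at a unit vector. There is $c=c(m)>0$ such that every estimator, recursive or not, satisfies the following.

(a) For $k\ge n$, $\ \sup_{\theta\in\Theta}\|\hat\theta_k-\theta\|_2\ge c(\sqrt{\sigma n/k}+n/k)$.

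(b) If $\sigma=0$, then for Lebesgue-almost every $\theta\in\Theta$, $\ \limsup_k k|\hat\theta_k-\theta|/\log\log k\ge c$ a.s.

Bounds of type (a) are known in related models [6, 10, 17]. We include a proof for this one. Section 7 also improves the noise-free rate of [1] for output-error systems.

**Scope and credit.** The shape of the noise law must be known, as in [1]. Outside the Gaussian model, choosing the gain requires bounds on $K$ and $R$. Our constants are not optimized.

Recursion (1) is related to the perceptron and to the projection algorithm of Guo and Zhao [13]. The new ingredients are the normalized joint update of $\theta$ and $\sigma$, and an asymmetric Lyapunov function that works uniformly down to $\sigma=0$.

## 3. Proof of Theorem 2

Fix a current estimate $\zeta'=(\vartheta,\tau)\in\Omega$ and a fresh sample, and drop time indices. Put
$$z=\zeta'-\zeta,\qquad D=D(\zeta'),\qquad g=(b-F(u))q.$$
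Introduce the unobserved bit $b'=\mathbf 1\{\langle\zeta',\psi\rangle>T\}=\mathbf 1\{\xi>-u\}$. Since $\mathbb E[b'\mid\phi]=F(u)$,
$$\mathbb Eg=\mathbb E[(b-b')q].\tag{2}$$
Note also that $|q|\le\sqrt n$ and $|\langle\mathbf e,q\rangle|\le1$.

**Lemma 5.** Assume (A1) and let $|v|\le1$. Let $U=1+\langle v,\psi\rangle^2$ or, under (A3), $U=e^{|\langle v,\psi\rangle|/(2K)}$. For every $x\in\mathbb R^{n+1}$,
$$\mathbb E[U;\ |y-T|\le|\langle x,\psi\rangle|]\le8K|x|.$$
In particular $\mathbb E[U;D]\le8K|z|$. If $U$ depends only on $\phi$, then
$$\mathbb E[U\,|b-F(u)|]\le16K(|z|+\sigma).\tag{3}$$

*Proof.* For $x=0$ the event is null by (A1). Otherwise its indicator is at most
$$\mathbf 1\{|y-T|\le|x|\}+\sum_{j\ge1}4^{1-j}\langle x/|x|,\psi\rangle^2\,\mathbf 1\{|y-T|\le2^j|x|\}.$$
We have $\mathbb E[U^2;|y-T|\le h]\le2Kh$. By Cauchy–Schwarz and (A1), the expectation is at most
$$\sqrt2K|x|\Big(1+\sum_{j\ge1}4^{1-j}2^j\Big)\le8K|x|.$$
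The event $D$ implies $|y-T|\le|\langle z,\psi\rangle|$, which gives the second claim.

For (3), let $\pi=\mathbb E[b\mid\phi]$. Then $|\pi-F(u)|\le\mathbb P(D\mid\phi)$. Since $\mathbf 1\{\phi^\top\theta>T\}$ is a function of $\phi$,
$$\mathbb E[|b-\pi|\mid\phi]=2\pi(1-\pi)\le2\,\mathbb P(D((\theta,0))\mid\phi).\tag{4}$$
Apply the first claim with $x=z$ and with $x=-\sigma\mathbf e$. ∎

When $\tau=\sigma=0$, the drift $\mathbb Eg$ is orthogonal to $z$, so the Euclidean distance has no inward drift. However, wrong predictions then push $\tau$ upward. The next lemma combines the two effects.

**Lemma 6.** We have $\langle z,\mathbb Eg\rangle\le0$ and $|\langle\mathbf e,\mathbb Eg\rangle|\le8K|z|$. Moreover, there is $\varepsilon=\varepsilon(K)\in(0,1/8]$ such that, for $z\ne0$,
$$\Big\langle-\frac z{2|z|}+\varepsilon\mathbf e,\ \mathbb Eg\Big\rangle\ge\frac{\varepsilon|z|}{6K}.$$

*Proof.* Let $w=(1+|u|+|\phi|/\sqrt n)^{-1}$. If $\tau>0$, then $\langle\zeta',(\phi,-u)\rangle=T$, and so
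$$-\langle z,(\phi,-u)\rangle=(y-T)-\sigma(\xi+u).$$
On $D$, both $y-T$ and $-(\xi+u)$ have the sign of $b-b'$ or vanish. Hence
$$-(b-b')\langle z,q\rangle\ge w\,|y-T|\,\mathbf 1_D.\tag{5}$$
If $\tau=0$, the left side equals $\sigma\mathbf 1_D$ and $w=0$, so (5) still holds. The first two claims follow from (2), (5) and Lemma 5.

Set $M=136K^2$ and $\varepsilon=1/(8M^2)$, and define
$$Y=(b-b')\Big\langle-\frac z{2|z|}+\varepsilon\mathbf e,\ q\Big\rangle,$$
$$G=\{|\xi|\le M,\ |\phi|\le M\sqrt n,\ |y-T|\ge|z|/M\}.$$
By (5), $Y\ge-\varepsilon\mathbf 1_D$. On $D\cap G$ there are two cases.

- If $|u|\le M$, then $w\ge1/(3M)$. So $Y\ge1/(6M^2)-\varepsilon=\varepsilon/3$.
- If $|u|>M\ge|\xi|$, then $b'=\mathbf 1\{u>0\}$, so $b-b'=-\operatorname{sgn}u$. Thus $(b-b')\langle\mathbf e,q\rangle=|\langle\mathbf e,q\rangle|\ge1/3$, and again $Y\ge\varepsilon/3$.

Apply Lemma 5 to each coordinate of $\psi$. With Markov's inequality and (A1), this gives
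$$\mathbb P(D\setminus G)\le\frac{16K|z|}{M^2}+\frac{K|z|}M\le\frac{|z|}{8K}.$$
By (A2), $\mathbb EY\ge\frac\varepsilon3\mathbb P(D)-\frac{4\varepsilon}3\mathbb P(D\setminus G)\ge\varepsilon|z|/(6K)$. ∎

Write $z_k=\hat\zeta_k-\zeta$, and let $\mathcal F_k$ be generated by the first $k$ samples.

**Lemma 7.** There is $a_0(K,R)$ such that the following holds for $a\ge a_0$, with $C=C(K,R,a)$. Start (1) at time $N$ from any point of $\Omega$, and let $t\ge1$. With probability at least $1-e^{-t}$,
$$|z_{2N}|\le\frac{|z_N|}{32}+C\rho_N(t),\qquad\max_{N\le k\le2N}|z_k|\le C\big(|z_N|+\rho_N(t)\big).$$

*Proof.* Let $a\ge1$, $\eta_k=a/k$ and $\eta=a/N$. For a constant $L=L(K,R)\ge\max(4K,2R)$ chosen below, put
$$r=L\Big(\sqrt{\sigma\eta(n+t)}+\eta(n+Bt)\Big)\le La\,\rho_N(t).$$
We may assume $r\le R$, since $|z_k|\le2R$ always. Then $\eta\le1/2$, and
$$\eta(n+Bt)\le\frac rL,\qquad\frac{\eta(n+t)(|z|+\sigma)}r\le\frac{|z|+r}L.\tag{6}$$
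Define
$$V(z)=\sqrt{|z|^2+r^2}-\varepsilon\langle\mathbf e,z\rangle.$$
This function is convex, with $|\nabla V|\le2$ and $\nabla^2V\preceq I/r$. It satisfies $\frac12(|z|+r)\le V(z)\le2(|z|+r)$. In Steps 1–3, generic constants depend only on $K$.

*Step 1: the map $\Pi$.* Reflecting a negative last coordinate does not increase $|z|$, and it increases $\langle\mathbf e,z\rangle$. So it does not increase $V$.

Suppose $T\ne0$. For $|x|=R$,
$$\langle\nabla V(x-\zeta),x\rangle\ge\frac{R^2/2}{2R}-\varepsilon R\ge0.$$
By convexity, radial projection does not increase $V$.

Suppose $T=0$. Then $g\perp\zeta'$, so the iterates stay on the unit sphere. The projection moves the point by at most $\eta_k^2|g|^2/2$, and $r\le1$.

In both cases, with $z=z_{k-1}$, Taylor's formula gives
$$V(z_k)\le V(z)+X,\qquad X=\eta_k\langle\nabla V(z),g\rangle+2\eta_k^2|g|^2/r.$$
In Steps 2 and 3, expectations are conditional on $\mathcal F_{k-1}$.

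*Step 2: the mean.* If $|z|\ge r$, then $\sqrt{|z|^2+r^2}\le2|z|$, and Lemma 6 gives $\langle\nabla V,\mathbb Eg\rangle\le-\varepsilon|z|/(6K)$. If $|z|<r$, it gives $\langle\nabla V,\mathbb Eg\rangle\le Kr$. Hence there are $\alpha\in(0,1]$ and $C_1$, depending only on $K$, with
$$\langle\nabla V(z),\mathbb Eg\rangle\le-2\alpha V(z)+C_1r.$$
By (3), $\mathbb E|g|^2\le Cn(|z|+\sigma)$. Together with (6), this gives
$$\mathbb EX\le\eta_k\big(-2\alpha V(z)+C_1r+CV(z)/L\big).$$

*Step 3: exponential moments.* Let $v$ consist of the first $n$ coordinates of $\nabla V(z)$, so that $|v|\le1$. Put $Q=\min(|v^\top\phi|,\sqrt n)$. Since $\eta n\le r$,
$$|X|\le\eta_k\,|b-F(u)|\,(Q+4).$$
Let $0\le\lambda\le t/r$, so that $\lambda\eta\le1/(LB)$.

If $B=\sqrt n$, then $\lambda|X|\le5$. Under (A3), $(Q+4)^2e^{\lambda|X|}\le Ce^{Q/(2K)}$. In either case, (3) and (6) yield
$$\lambda\,\mathbb E[X^2e^{\lambda|X|}]\le C\lambda\eta_k^2(|z|+\sigma)\le C\eta_kV(z)/L.$$
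Now use $e^x\le1+x+x^2e^{|x|}$ and fix $L$ large enough. We obtain
$$\mathbb Ee^{\lambda X}\le\exp\big(\lambda\eta_k(-\alpha V(z)+C_1r)\big).$$

*Step 4: a supermartingale.* Put
$$W_k=V(z_k)-\frac{C_1r}\alpha,\qquad\lambda_k=\frac tr\prod_{k<l\le2N}(1-\alpha\eta_l).$$
By Step 3, $e^{\lambda_kW_k}$ is a supermartingale for $N\le k\le2N$. By the maximal inequality, with probability at least $1-e^{-t}$,
$$W_k\le(\lambda_N/\lambda_k)V(z_N)+t/\lambda_k\qquad(N\le k\le2N).$$
Since $a/2\le\sum_{N<l\le2N}\eta_l\le a$, we have $t/\lambda_k\le e^{2a}r$ and $\lambda_N/\lambda_{2N}\le e^{-\alpha a/2}$. Also $\lambda_N\le\lambda_k$. Both claims follow with $a_0=10/\alpha$, because $4e^{-5}<1/32$. ∎

**Completion of the proof.** Let $N=2^J$ and $j_0=\lfloor J/2\rfloor$. Apply Lemma 7 conditionally on each block $[2^j,2^{j+1}]$, for $j_0\le j\le J$, with $t_j=t+1+J-j$. The total failure probability is at most $e^{-t}$.

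Outside the failure events, $Z_j=|z_{2^j}|$ satisfies
$$Z_{j_0}\le C,\qquad Z_{j+1}\le Z_j/4+C\rho_{2^j}(t_j).\tag{7}$$
Since $\rho_{2^j}(t_j)\le2^{J-j}(2+J-j)\rho_N(t)$ and $4^{j_0-J}\le1/N$,
$$Z_J\le\frac CN+C\rho_N(t)\sum_{i\ge1}2^{-i}(2+i)\le C\rho_N(t).$$
The maximal bound on the last block gives the tail estimate. Integrating in $t$ gives the $L^p$ bound. Taking $t=2\log J$ and applying Borel–Cantelli gives the almost sure bound. ∎

## 4. Proof of Proposition 3

We use two-dimensional marginals, as in [11]. Marginals of log-concave laws are log-concave. An isotropic log-concave density $f$ on $\mathbb R^2$ satisfies
$$f(x)\le Ae^{-|x|/A}\ \text{ for all }x,\qquad f(x)\ge1/A\ \text{ for }|x|\le1/A,\tag{8}$$
with an absolute constant $A$ [14, 15]. In case (a), a linear change of variables gives (8) for every planar marginal of $\psi$, with $A=A(\kappa)$.

*Upper bounds.* The set $\{|y-T|\le h\}$ is a slab of width at most $2\kappa h$. In case (a), integrate (8) over this slab in a plane containing $\zeta$ and $v$. This gives (A1) and (A3). In case (b), (A1) follows from $\int_{\mathbb R^n}(1+|x|)^{-n-1}dx<\infty$.

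*Condition (A2).* Work in a plane containing $\zeta$ and $\zeta'$, with marginal density $f$, and let $z=\zeta'-\zeta$. If $T=0$, then $D(\zeta')$ is a double wedge of angle at least $|z|$, and (8) gives the result.

Let $T\ne0$. We claim that $f\ge c$ on a disc of radius $r_0\ge c$ whose centre $p$ lies on the line $\langle\zeta,x\rangle=T$, with $|p|\le C$. In case (b) this follows by projecting the given ball and halving its radius.

In case (a), the side of the line not containing the origin has mass at least $1/\kappa$. By (8), removing a thin strip and the exterior of a large disc leaves mass at least $1/(2\kappa)$. So that side contains a point $x_0$ at distance at least $c$ from the line, with $|x_0|\le C$ and $f(x_0)\ge c$. By log-concavity, $f\ge c$ on the convex hull of $x_0$ and the disc $\{|x|\le1/A\}$. This hull contains the required disc, centred where $[0,x_0]$ meets the line.

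Choose coordinates with the first axis along $\zeta$, so that $|p_1|=|T|/|\zeta|\ge c$. Let $\chi(x)=\langle\zeta',x\rangle-T$. On the line, $\chi(x)=\langle z,x\rangle$. On the segment of the line of length $r_0$ centred at $p$, the maximum of $|\chi|$ is
$$\mu=|z_1p_1+z_2p_2|+r_0|z_2|/2\ge c|z|.$$
On a quarter of this segment, $\chi$ has constant sign and $|\chi|\ge\mu/2$.

Move from that quarter along the first axis, by less than $\min(r_0/2,\mu/(2R))$. This stays in the disc and preserves the sign of $\chi$. In one of the two directions, $\langle\zeta,x\rangle-T$ takes the opposite sign. Since $|z|\le2R$, the resulting rectangle has area at least $c|z|$. It lies in $D(\zeta')$, which proves (A2). ∎

## 5. Proof of Theorem 1

### 5.1 Removing prior information

**Lemma 8.** In the Gaussian model, fix a threshold $T\ne0$. There is a recursive estimator $\hat\zeta_k$ based on $(\phi_k,b_k)$, using $O(n^2)$ memory and no prior information, such that $|\hat\zeta_k|\le6k^{3/2}$ and
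$$\mathbb P\Big(\max_{N<k\le2N}|\hat\zeta_k-\zeta|>C\rho_N(t)\Big)\le e^{-t}+Ce^{-c\sqrt N}$$
for $N=2^J$ and $t\ge1$. The constants are uniform for $(H,\delta)$ in compact sets.

*Proof.* Set $\hat\zeta_0=\hat\zeta_1=0$. At time $N=2^j$ compute
$$H_j=\frac1N\Big(I+\sum_{l\le N}\phi_l\phi_l^\top\Big),\qquad\delta_j=\frac T{\Phi^{-1}(1-N^{-1}\sum_{l\le N}b_l)},$$
where $\Phi$ is the standard normal distribution function. The second formula is the scale estimate of [1]. Set $\delta_j=1$ if it is undefined, and clip it to $[1/N,N]$.

Let $\Lambda_j=\delta_j^{-1}\operatorname{diag}(H_j^{1/2},1)$. For $N<k\le2N$, run (1) with inputs $H_j^{-1/2}\phi_k$, threshold $T/\delta_j$ and $R=6$, starting from $\Pi(\Lambda_j\hat\zeta_N)$. The true parameter of this rescaled problem is $\Lambda_j\zeta$. Report $\Lambda_j^{-1}$ times the iterate. This has norm at most $6N^{3/2}$.

Let $G_j=\{H/2\preceq H_j\preceq2H,\ \delta/2\le\delta_j\le2\delta\}$. The Bernstein and Hoeffding inequalities give $\mathbb P(G_j^c)\le Ce^{-c2^j}$. Put $|x|_*=|\operatorname{diag}(H^{1/2},1)x|/\delta$, so that $|\zeta|_*=1$. On $G_j$,
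$$8^{-1/2}|x|_*\le|\Lambda_jx|\le8^{1/2}|x|_*.$$

Thus, on $G_j$ and conditionally on the past, $|\Lambda_j\zeta|\le R/2$ and the rescaled problem satisfies Proposition 3(a). Its $\kappa$ depends only on the observed integer $\lceil\max(|T|/\delta_j,\delta_j/|T|)\rceil$. Use the corresponding gain $a_0$ in this block. On $G_j$ this integer is bounded, so the constants in Lemma 7 are bounded too.

The initial rescaled error is at most $\min(\sqrt8\,|z_N|_*,12)$. Lemma 7 therefore gives (7) for $Z_j=\min(|z_{2^j}|_*,5)$. It also bounds all errors in the block by $C(Z_j+\rho_{2^j}(t_j))$. Conclude as after (7), adding the failure probability $\sum_{j\ge\lfloor J/2\rfloor}\mathbb P(G_j^c)\le C\exp(-c2^{J/2})$. ∎

Integrating the tail, and using the deterministic bound on $|\hat\zeta_k|$, gives
$$\|\hat\zeta_k-\zeta\|_p\le C_p\big(\sqrt{\sigma/k}+1/k\big)\qquad(p,k\ge1).\tag{9}$$
When $\sigma=0$, Borel–Cantelli gives $|\hat\zeta_k-\zeta|=O(\log\log k/k)$ a.s.

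### 5.2 Efficiency

For $\zeta'=(\vartheta,\tau)$ with $\tau>0$, let $\ell(\zeta';\phi,s)$ be the conditional log-likelihood of the full observation $s$. We use the following smoothness condition.

**(S)** The function $\ell$ is finite and $C^3$ in $\zeta'$. For some $A$, its derivatives of orders 1 to 3 are bounded by $A(1+|\phi|+|\zeta'|+1/\tau)^A$.

Gaussian noise satisfies (S). The derivatives are polynomials in $\phi$, $1/\tau$ and conditional moments of $\xi$ on an interval. This interval lies at distance $d\le(|\phi^\top\vartheta|+\max_i|T_i|)/\tau$ from zero. Conditionally on it, the density of $|\xi|-d$ is the half-normal density times a nonincreasing function. So $|\xi|-d$ is stochastically dominated by a half-normal variable, and the $i$th conditional moment is $O((1+d)^i)$.

**Lemma 9.** Assume $T\ne0$, $\sigma>0$, (A1), (A2) and (S), and suppose $\phi$ has all moments. Then $\mathcal I\succeq I/(8K^3\sigma)$.

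*Proof.* Let $\pi(\zeta')=\mathbb P(\langle\zeta',\psi\rangle>T\mid\phi)$. Given $\phi$, these events are nested half-lines in $\xi$. Hence $\mathbb P(D(\zeta'))=\mathbb E|\pi(\zeta')-\pi(\zeta)|$. For a unit vector $v$, (A2) and dominated convergence give $\mathbb E|\partial_v\pi(\zeta)|\ge1/K$.

Now $\partial_v\pi=\mathbb E[(b-\pi)\partial_v\ell\mid\phi]$. Cauchy–Schwarz gives $K^{-2}\le\mathbb E[\pi(1-\pi)]\;v^\top\mathcal Iv$. By (4) and Lemma 5, $\mathbb E[\pi(1-\pi)]\le8K\sigma$. ∎

We now use a recursive form of Le Cam's one-step correction; compare [3]. Put $S_k=\nabla\ell(\hat\zeta_{k-1};\phi_k,s_k)$ if $\hat\sigma_{k-1}\ge1/k$, and $S_k=0$ otherwise. With $P_0=I$ and $\bar\zeta_0=0$, run the least-squares recursion
$$P_k^{-1}=P_{k-1}^{-1}+S_kS_k^\top,\qquad\bar\zeta_k=\bar\zeta_{k-1}+P_kS_k\big(1+S_k^\top(\hat\zeta_{k-1}-\bar\zeta_{k-1})\big).$$
Let $L_k=\log(k+2)$. The output $\tilde\zeta_k=(\tilde\theta_k,\tilde\sigma_k)$ is $\bar\zeta_k$ if $\hat\sigma_k\ge1/L_k$, and $\hat\zeta_k$ otherwise.

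**Proposition 10.** Assume $T\ne0$, (A1), (A2) and (S), and suppose $\phi$ has all moments. Let $\hat\zeta_k$ be any estimator sequence satisfying (9), with $\hat\zeta_0\in\Omega$ fixed.

Then $\tilde\zeta_k$ satisfies (9), with constants depending only on $n$ and the constants in these hypotheses. If $\sigma=0$, then almost surely $\tilde\zeta_k=\hat\zeta_k$ for all large $k$. If $\sigma>0$, part 3 of Theorem 1 holds.

*Proof.* First let $\sigma>0$. Write $X_k=\mathcal O(a_k)$ if for every $p$ there is $C_p$, independent of $k$ and $\sigma$, such that
$$\|X_k\|_p\le C_p(1+1/\sigma)^{C_p}a_k.$$
By Hölder's inequality, such bounds can be multiplied. Let $S_k^*$ and $J_k^*$ be the gradient and Hessian of $\ell(\cdot\,;\phi_k,s_k)$ at $\zeta$. Both are $\mathcal O(1)$, and $z_{k-1}=\mathcal O(k^{-1/2})$.

*Expansion.* Let $E_k=\{|z_{k-1}|\le\sigma/2,\ k\ge2/\sigma\}$. For every $i\ge1$,
$$\mathbf 1_{E_k^c}\le(2|z_{k-1}|/\sigma)^{2i}+(2/(\sigma k))^i=\mathcal O(k^{-i}).$$
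On $E_k$ use Taylor's formula and (S). On its complement use $\|S_k\|_p\le C_pk^A$, which holds uniformly in $\sigma\ge0$. Together these give
$$S_k=S_k^*+J_k^*z_{k-1}+\mathcal O(1/k),\qquad S_kS_k^\top=S_k^*S_k^{*\top}+\mathcal O(k^{-1/2}).$$

Solving the recursion,
$$\begin{aligned}P_k^{-1}(\bar\zeta_k-\zeta)&=-\zeta+\sum_{l\le k}(S_l+S_lS_l^\top z_{l-1})\\&=\sum_{l\le k}S_l^*+\sum_{l\le k}(J_l^*+S_l^*S_l^{*\top})z_{l-1}+\mathcal O(L_k).\end{aligned}$$
Differentiating $\sum_se^{\ell}=1$ shows that $S_l^*$ and $J_l^*+S_l^*S_l^{*\top}$ have mean zero. So the second sum is a martingale, and Burkholder's inequality bounds it by $\mathcal O(\sqrt{L_k})$. Likewise $\sum_{l\le k}S_l^*=\mathcal O(\sqrt k)$ and $P_k^{-1}=k\mathcal I+\mathcal O(\sqrt k)$.

Since $\sigma\le R$, Lemma 9 gives $\mathcal I\succeq cI$. The event $\|P_k^{-1}-k\mathcal I\|>ck/2$ has indicator $\mathcal O(1/k)$, and $P_k\preceq I$ always. Therefore $P_k=\mathcal O(1/k)$, and
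$$P_k-(k\mathcal I)^{-1}=P_k(k\mathcal I-P_k^{-1})(k\mathcal I)^{-1}=\mathcal O(k^{-3/2}).$$
We conclude that
$$\bar\zeta_k-\zeta=\frac1k\sum_{l\le k}\mathcal I^{-1}S_l^*+\mathcal O(L_k/k).\tag{10}$$

*The uniform bound.* Suppose $\sigma\ge1/(2L_k)$. For $p\ge4$, Rosenthal's inequality, Lemma 9 and (10) give
$$\|\bar\zeta_k-\zeta\|_p\le C\sqrt{\operatorname{tr}\mathcal I^{-1}/k}+CL_k^Ck^{-3/4}\le C\sqrt{\sigma/k}.$$
So both possible outputs satisfy (9).

Suppose $0\le\sigma<1/(2L_k)$. Selecting $\bar\zeta_k$ requires $|z_k|\ge1/(2L_k)$. By (9), this has probability $O(k^{-i})$ for every $i$, uniformly in $\sigma$. Also $\|\bar\zeta_k\|_{2p}\le Ck^{2A+1}$, uniformly in $\sigma$. Cauchy–Schwarz now gives (9) for $\tilde\zeta_k$. For $\sigma=0$, Borel–Cantelli shows that $\bar\zeta_k$ is selected only finitely often.

*Fixed $\sigma>0$.* Here $\mathbb P(\tilde\zeta_k\ne\bar\zeta_k)=O(k^{-i})$ for every $i$. Hence (10) holds for $\tilde\zeta_k$, with remainder $O(L_k/k)$ in every $L^p$. By Borel–Cantelli, the remainder is $O(k^{-3/4})$ a.s. The summands in (10) are i.i.d. and centred, with covariance $\mathcal I^{-1}$. This gives the limit of the second moments. The other two claims follow from the central limit theorem and the multivariate law of the iterated logarithm. ∎

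To prove Theorem 1, apply Proposition 10 to the estimator of Lemma 8. Proposition 3(a) supplies (A1) and (A2), uniformly for $(H,\delta)$ in compact sets. These constants enter only the analysis. ∎

## 6. Proof of Theorem 4

**(a)** The term $n/k$ follows from a standard counting argument; compare [17]. Draw $\theta$ uniformly from $\Theta$, and condition on the inputs, the noise and any randomization. The observations are constant on the cells cut out by $mk$ hyperplanes in $\mathbb R^n$. There are at most $(emk/n)^n$ cells, so
$$\mathbb P(|\hat\theta_k-\theta|\le h)\le(emk/n)^n(2h)^n.$$
This is at most $1/2$ for $h=n/(4emk)$.

Now let $\sigma>0$. The score for $\theta_i$ is $\phi^{(i)}\,\mathbb E[\xi\mid\phi,s]/\sigma$, where $\phi^{(i)}$ is the $i$th coordinate of $\phi$. Let $E$ be the event that $y$ and $\phi^\top\theta$ lie in different quantizer cells. We claim
$$\mathbb E\big[(\mathbb E[\xi\mid\phi,s])^2\mid\phi\big]\le\mathbb E[(1+\xi^2)\mathbf 1_E\mid\phi].$$
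Indeed, condition on $\phi$. The cells making up $E$ contribute at most $\mathbb E[\xi^2\mathbf 1_E]$, by Jensen's inequality. The remaining cell contributes $\operatorname{Cov}(\xi,\mathbf 1_E)^2/\mathbb P(E^c)\le\mathbb P(E)$.

The event $E$ implies $|\phi^\top\theta-T_j|\le\sigma|\xi|$ for some $j$. Since $|\theta|\ge1/2$, we have $\mathbb E[(\phi^{(i)})^2;|\phi^\top\theta-T_j|\le h]\le Ch$. Conditioning on $\xi$ gives $\mathcal I_{ii}\le Cm/\sigma$.

Place a product cosine-squared prior on the cube of half-side $1/(2\sqrt n)$ inscribed in $\Theta$. Each coordinate has prior information $4\pi^2n$. The van Trees inequality [16] bounds the Bayes squared error of each coordinate below by $(Cmk/\sigma+4\pi^2n)^{-1}$. This is at least $c\sigma/k$, because $n\le k\le k/\sigma$. Summing over the coordinates proves (a).

**(b)** Fix a unit vector $v$ and put $h_k=c\log\log k/k$. Call $k$ *blind for $\theta$* if the first $k$ observations are the same for $\theta$ and $\theta+3h_kv$. They are then the same along the whole segment between these points.

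For $\theta\in\Theta$, (A1) holds at every threshold with an absolute constant. By Lemma 5, one sample distinguishes the two endpoints with probability at most $C_0h_k$, where $C_0=C_0(m)$. Take $c\le1/(4C_0)$ and $k_j=(j!)^2$, and consider the endpoints at time $k_j$.

- The first $k_{j-1}$ samples distinguish them with probability $O(\log j/j^2)$, which is summable.
- For large $j$, the samples in $(k_{j-1},k_j]$ all fail to distinguish them with probability at least $\exp(-2C_0c\log\log k_j)\ge1/j$. These events are independent.

By the two Borel–Cantelli lemmas, each $\theta$ almost surely has infinitely many blind times. By Fubini's theorem, for almost every input sequence this holds for almost every $\theta$.

Fix such an input sequence and any randomization. For large $k_0$, let
$$\Gamma=\{\theta\in\Theta:\ |\hat\theta_k-\theta|\le h_k\text{ for all }k\ge k_0\}.$$
If $k\ge k_0$ is blind for $\theta$, the estimate $\hat\theta_k$ is constant along $[\theta,\theta+3h_kv]$. So $\Gamma$ occupies at most two thirds of that segment.

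By Lebesgue's density theorem on lines parallel to $v$, almost every point of $\Gamma$ has one-sided density 1 in direction $v$. Hence $\Gamma$ is null. Taking the union over $k_0$ and applying Fubini's theorem again proves (b). ∎

## 7. Output-error systems

Keep the Gaussian inputs, the Gaussian noise and a threshold $T\ne0$. As in [1, Section IV], let
$$y_k=\sum_{i\ge0}h_i^\top\phi_{k-i}+\sigma\xi_k,\qquad\sum_{i\ge0}h_ix^i=\frac{\mathsf B(x)}{\mathsf A(x)},$$
with $\phi_k=0$ for $k\le0$. The scalar polynomial $\mathsf A$ and the vector polynomial $\mathsf B$ are coprime, of known degrees $n_a$ and $n_b$. Also $\mathsf A(0)=1$, and $\mathsf A$ has no zeros in $|x|\le1$.

We use two results from [1].

- Theorem 4.1 there estimates $(\mathsf A,\mathsf B)$ recursively, with almost sure error $O(\sqrt{\log\log k/k})$.
- By Proposition 4.1 there, the coefficients are recovered from $h_0,\dots,h_{n_a+n_b}$ through a linear system of full column rank. Solving it by least squares gives a locally Lipschitz recovery map.

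**Corollary 11.** There is a recursive estimator of $(\mathsf A,\mathsf B)$, not using $\sigma$, whose almost sure error is $O(\sqrt{\log\log k/k})$ if $\sigma>0$ and $O((\log k)^2\log\log k/k)$ if $\sigma=0$.

*Proof.* Let $\mathsf A_j$ be the estimate of [1] at time $N=2^j$, for $j\ge7$. Its coefficient error $\epsilon_j$ satisfies $\epsilon_j^2=O(\log j/N)$ a.s.

Take $\lfloor N/j^2\rfloor$ disjoint windows of length $j^2$ in $(N,2N]$. In each window, pass the input through the filters $x^i/\mathsf A_j(x)^2$, for $0\le i\le n_a+n_b$, started at rest. Here $x$ acts as the backward shift. Let $\varphi$ collect the filter outputs at the end of the window.

Let $\nu_j=\mathsf B(2\mathsf A_j-\mathsf A)$, identified with its coefficient vector. Put $y^\circ=\nu_j^\top\varphi+\sigma\xi$, where $\xi$ is the noise at the end of the window.

Given $\mathcal F_N$, the pairs $(\varphi,y^\circ)$ are i.i.d. and Gaussian. As $\epsilon_j\to0$ and $j\to\infty$, the covariance of $\varphi$ and the variance of $y^\circ$ tend to their nondegenerate stationary values. So for small $\epsilon_j$ and large $j$, the pairs follow the Gaussian model with $(H,\delta)$ in a fixed compact set.

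We next compare $y^\circ$ with the true output $y$. We have
$$\frac{\mathsf B}{\mathsf A}-\frac{\nu_j}{\mathsf A_j^2}=\frac{\mathsf B(\mathsf A_j-\mathsf A)^2}{\mathsf A\mathsf A_j^2}.\tag{11}$$
Therefore $y-y^\circ=w+w'$, where $w$ is a linear form in the window's inputs with conditional standard deviation $O(\epsilon_j^2)$. The term $w'$ comes from earlier inputs and satisfies $\|w'\|_2\le Ce^{-cj^2}$. By Markov's inequality and Borel–Cantelli, almost surely $|w'|\le N^{-2}$ in all windows for all large $j$.

Apply (A1) and Lemma 5 to the standardized Gaussian vector of one window; their constants do not depend on its dimension. This gives
$$\mathbb P\big(|y^\circ-T|\le|w|+N^{-2}\mid\mathcal F_N\big)=O(\epsilon_j^2+N^{-2}).$$
The sum over the windows of block $j$ is $O(\log j/j^2)$ a.s. By the conditional Borel–Cantelli lemma, the observed bits at the window ends equal $\mathbf 1\{y^\circ>T\}$ for all large $j$.

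Run the estimator of Lemma 8 afresh on the windows of each block, and take $t=2\log j$. Almost surely it estimates $(\nu_j,\sigma)$ with error
$$O\big(\sqrt{\sigma j^2\log j/N}+j^2\log j/N\big).$$
By (11), the first $n_a+n_b+1$ Taylor coefficients of $\hat\nu_j/\mathsf A_j^2$ estimate $h_0,\dots,h_{n_a+n_b}$ at this rate. The recovery map transfers the rate to $(\mathsf A,\mathsf B)$.

During the next block, report this estimate if the estimate of $\sigma$ is below $1/j$. At all other times report the estimate of [1]. Almost surely, the first choice is eventually always made when $\sigma=0$, and the second when $\sigma>0$. ∎
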